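\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bF}{\mathbb F}
\newcommand{\bI}{\mathbb I}
\newcommand{\Ms}{\mathbb M^3_{sym}}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\ff}{\mathbf f}
\newcommand{\hh}{\mathbf h}
\newcommand{\UU}{\mathbf U}
\newcommand{\VV}{\mathbf V}
\newcommand{\WW}{\mathbf W}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bze}{\boldsymbol\zeta}

\begin{document}

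\title{A short proof of homogenization for steady non-Newtonian flows
in domains with small holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady incompressible non-Newtonian flows with $r$-structure in a
three dimensional domain perforated by holes of size $\e^\alpha$ at distance
$\e$. Lu, Qian and Zhang proved that the equations are unchanged in the limit
$\e\to0$ if $\alpha>3$ and $\frac{6(\alpha-1)}{4\alpha-5}<r<3-\frac3\alpha$.
We give a short proof of this theorem in the whole range. It uses neither
Lipschitz truncation nor a Bogovskii operator on the perforated domain. The
nonlinear stress is identified with the explicit test function
$(1-|\vv|^\theta)_+^2\,\vv$, where $\vv$ is the velocity minus its weak limit.
We also reprove their convergence rates for small forces, with better
exponents and without nonlinear regularity theory.
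\end{abstract}

\section{Introduction}

A fluid that flows past many tiny obstacles may or may not feel them in the
limit where their number grows and their size shrinks. This paper concerns the
regime in which it does not. The fluid is steady, incompressible and
non-Newtonian, and its velocity $\uu_\e$ and pressure $p_\e$ solve
\begin{equation}\label{eq}
\begin{cases}
-\dive\bS(D\uu_\e)+(\uu_\e\cdot\nabla)\uu_\e+\nabla p_\e=\ff
   &\text{in }\Omega_\e,\\
\dive\uu_\e=0&\text{in }\Omega_\e,\\
\uu_\e=0&\text{on }\partial\Omega_\e,
\end{cases}
\end{equation}
where $D\uu=\frac12(\nabla\uu+\nabla^T\uu)$ and
$\ff\in L^\infty(\Omega;\R^3)$ is given.

Let $\Ms$ be the space of symmetric $3\times3$ matrices and let $1<r<\infty$.
A continuous map $\bS:\Ms\to\Ms$ has \emph{$r$-structure} if, for some
$\delta\ge0$ and $c_0,c_1>0$ and for all $\bxi\ne\bze$,
\begin{equation}\label{struct}
\begin{gathered}
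|\bS(\bxi)|\le c_0(\delta+|\bxi|)^{r-2}|\bxi|,\qquad
\bS(\bxi):\bxi\ge c_1(\delta+|\bxi|)^{r-2}|\bxi|^2,\\
(\bS(\bxi)-\bS(\bze)):(\bxi-\bze)>0 .
\end{gathered}
\end{equation}
The model cases are the power law and the Carreau--Yasuda law,
\begin{equation}\label{model}
\bS(\bxi)=\mu(|\bxi|)\bxi,\qquad
\mu(t)=\mu_0(\delta+t)^{r-2}\quad\text{or}\quad
\mu(t)=\mu_0(\delta^2+t^2)^{\frac{r-2}2}.
\end{equation}

The geometry is that of \cite{LQZ}. Fix a bounded $C^{2,1}$ domain
$\Omega\subset\R^3$ and put $Q_k=k+(-\frac12,\frac12)^3$ for
$k\in\mathbb Z^3$. The model hole $T\subset Q_0$ is the closure of a simply
connected $C^{2,1}$ domain containing $0$. For $0<\e\le1$ let
$K_\e=\{k:\e\overline{Q_k}\subset\Omega\}$ and
\begin{equation}\label{holes}
\Omega_\e=\Omega\setminus\bigcup_{k\in K_\e}T_{\e,k},\qquad
T_{\e,k}=x_{\e,k}+\e^\alpha T\subset B(x_{\e,k},\delta_1\e^\alpha)
\subset B(x_{\e,k},\delta_2\e)\subset\e Q_k ,
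\end{equation}
with fixed $\delta_1,\delta_2>0$. The centres $x_{\e,k}$ need not be periodic.
It is understood that $T$ encloses no fluid, that is, $\R^3\setminus T$ is
connected, and that pressures have mean zero. These two conventions, also in
force in the proofs of \cite{LQZ}, fix the free constants in $p_\e$.

We briefly recall the background. For the Stokes system, Tartar \cite{Tartar}
obtained Darcy's law when $\alpha=1$. Allaire \cite{Allaire} found Darcy's law
for $1<\alpha<3$, Brinkman's law for $\alpha=3$, and unchanged equations for
$\alpha>3$. Diening, Feireisl and Lu \cite{DFL} constructed a uniformly bounded
inverse of the divergence in domains with small holes and applied it to
compressible flows. For non-Newtonian fluids, Bourgeat and Mikeli\'c
\cite{BM96} derived laws of Darcy type when $\alpha=1$. Further references are
collected in \cite{LQZ}.

Small holes in \eqref{eq} were treated by Lu, Qian and Zhang \cite{LQZ}, whose
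proof is the only one we know of. They bound the pressure with the operator of
\cite{DFL} and extend the equations to $\Omega$ up to an error in a negative
Sobolev space. They then identify the limit stress by the solenoidal Lipschitz
truncation \cite{BDS}, a diagonal argument over its exceptional sets, and a
local Minty lemma. Their rates rest on two regularity theorems for the
nonlinear system, one for $r\ge2$ and one for $r<2$.

Here we prove both theorems of \cite{LQZ} with fewer tools. Apart from standard
facts on Sobolev spaces and Korn's inequality, the qualitative theorem needs
only the classical Bogovskii operator on two fixed domains. The rates need, in
addition, the $W^{2,4}$ estimate for the linear Stokes system.

\subsection{Notations}

We write $\|\cdot\|_q$ and $\|\cdot\|_{j,q}$ for the norms of $L^q(\Omega)$ and
$W^{j,q}(\Omega)$, and $\langle\pi\rangle_G$ for the mean of $\pi$ over $G$.
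Integrals without a domain are over $\Omega$. Functions on $\Omega_\e$ are
extended by zero without change of notation. We use
$(\nabla\bphi)_{ij}=\partial_j\varphi_i$, and the divergence of a matrix is
taken row by row. Constants $C$ never depend on $\e$.

With $q'=\frac q{q-1}$ and $q^*=\frac{3q}{3-q}$, define $s$ and $\sigma$ by
\begin{equation}\label{s}
s'=\min\Big\{r',\frac{r^*}2\Big\},\quad\text{that is,}\quad
s=\max\Big\{r,\frac{3r}{5r-6}\Big\},\qquad
\sigma=\frac{3(\alpha-1)}s-\alpha .
\end{equation}
Our standing assumption is
\begin{equation}\label{range}
\alpha>3,\qquad \frac{6(\alpha-1)}{4\alpha-5}<r<3-\frac3\alpha .
\end{equation}
The lower bound implies $r>\frac32$ and can be rewritten as
$\frac{3r}{5r-6}<3-\frac3\alpha$. Hence
\[
\frac95\le s<3-\frac3\alpha,\qquad \sigma>0 .
\]

\begin{defi}\label{def}
A finite energy weak solution of \eqref{eq} consists of a solenoidal field
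$\uu_\e\in W^{1,r}_0(\Omega_\e;\R^3)$ and a function $p_\e$ of mean zero,
lying in $L^q(\Omega_\e)$ for some $q>1$, such that
\begin{equation}\label{weak}
\int\big(\bS(D\uu_\e)-\uu_\e\otimes\uu_\e-p_\e\bI\big):\nabla\bphi
=\int\ff\cdot\bphi
\qquad\text{for all }\bphi\in C_c^\infty(\Omega_\e;\R^3),
\end{equation}
and
\begin{equation}\label{energy}
\int\bS(D\uu_\e):D\uu_\e\le\int\ff\cdot\uu_\e .
\end{equation}
\end{defi}

\subsection{Main results}

The first result is \cite[Theorem 1.2]{LQZ}.

\begin{theorem}[qualitative homogenization]\label{thm1}
Assume \eqref{range}, let $\bS$ have $r$-structure, and let $(\uu_\e,p_\e)$ be
finite energy weak solutions of \eqref{eq}. Every sequence $\e\to0$ has a
subsequence along which
\[
\uu_\e\rightharpoonup\uu\ \text{ in }W^{1,r}_0(\Omega;\R^3),\qquad
p_\e\rightharpoonup p\ \text{ in }L^{\min\{r',r^*/2\}}(\Omega),
\]
and every such limit satisfies
\begin{equation}\label{limit}
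-\dive\bS(D\uu)+(\uu\cdot\nabla)\uu+\nabla p=\ff,\qquad\dive\uu=0
\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
\end{theorem}

\begin{remark}
The proof rests on three points.
\begin{itemize}
\item The pressure is bounded by replacing it, near each hole, with its local
mean. This extension goes back to \cite{Tartar,LA,Allaire}. The resulting
estimate, Lemma \ref{lem-p}, is dual to that of \cite{DFL}; we prove it
directly.

\item We multiply the equation by a cut-off around the holes and keep the
cut-off in front of the stress. The effect of the holes is then a force which,
like the convective term, is bounded in a Lebesgue space with exponent larger
than $1$. So it suffices to truncate the values of $\vv=\uu_\e-\uu$ rather than
its gradient.

\item For small $\theta>0$, the field $(1-|\vv|^\theta)_+^2\vv$ is bounded, and
differentiating the scalar factor costs at most $\theta|\nabla\vv|$
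\emph{pointwise}. In particular the field is almost solenoidal.
\end{itemize}
Bounded truncations are a classical device: see Boccardo and Murat \cite{BoMu}
for elliptic equations, and Frehse, M\'alek and Steinhauer \cite{FMS},
R\r{u}\v{z}i\v{c}ka \cite{Ruz} and Wolf \cite{Wolf} for the existence theory of
power-law fluids. For fluids, the derivative of the truncation is usually
controlled by selecting a good level or by summing over dyadic levels (for the
latter see \cite{Breit}, which follows \cite{Wolf}). Our profile is a
closed-form substitute for such a sum. The use of weights in Minty's argument
is taken from \cite{Wolf}, as it is in \cite{LQZ}.
\end{remark}

The second result contains \cite[Theorem 1.4]{LQZ}. Put
\[
\beta=\min\{1,r-1\},\qquad\gamma=\max\{2,r\},\qquad
\text{so that}\quad\gamma-\beta=1+|r-2| .
\]

\begin{theorem}[quantitative homogenization]\label{thm2}
In the setting of Theorem \ref{thm1}, let $\bS$ be given by \eqref{model} with
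$\mu_0,\delta>0$. There is $\kappa=\kappa(\mu_0,r,\delta,\Omega)>0$ such that,
if $\|\ff\|_\infty\le\kappa$, then $\uu\in W^{1,\infty}(\Omega;\R^3)$ and
\begin{equation}\label{rate}
\|\uu_\e-\uu\|_{1,r}+\|p_\e-p\|_{s'}^{1/\beta}\le C\e^{\sigma/(\gamma-\beta)} .
\end{equation}
If $r\ge2$, the same bound holds for $\|\uu_\e-\uu\|_{1,2}^{2/r}$.
\end{theorem}

\begin{remark}
We have $\sigma=\frac{(3-r)\alpha-3}r$ for $r\ge\frac95$ and
$\sigma=\frac{(4\alpha-5)r-6(\alpha-1)}r$ for $r<\frac95$. The three estimates
in \cite[Theorem 1.4]{LQZ} bound the same quantities by $C\e^{\sigma/\gamma}$,
so they follow from Theorem \ref{thm2}, as does the regularity
$\uu\in W^{1,2r+2}$ stated there for $r\ge2$. We use the same energy comparison
as \cite{LQZ}. The gain comes from writing its error term with differences of
stresses and pressures.
\end{remark}

Section \ref{sec2} contains the preliminaries on domains independent of $\e$.
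Theorem \ref{thm1} is proved in Section \ref{sec3}, using only Section
\ref{sec21}. Theorem \ref{thm2} is proved in Section \ref{sec4}, with the help
of some elementary inequalities checked in Appendix \ref{app}.

\section{Preliminaries}\label{sec2}

\subsection{Inverse of divergence}\label{sec21}

We quote the classical properties of Bogovskii's operator; see
\cite[Theorem 10.11]{FN} or \cite[Section III.3]{Galdi}.

\begin{proposition}\label{bog}
Let $G\subset\R^3$ be a bounded Lipschitz domain. There is a linear map
$\mathcal B$ from $\{\phi\in C_c^\infty(G):\int_G\phi=0\}$ to
$C_c^\infty(G;\R^3)$ such that $\dive\mathcal B\phi=\phi$ and, for every
$1<q<\infty$ and $\ww\in C_c^\infty(G;\R^3)$,
\[
\|\nabla\mathcal B\phi\|_{L^q(G)}\le C(G,q)\|\phi\|_{L^q(G)},\qquad
\|\mathcal B\dive\ww\|_{L^q(G)}\le C(G,q)\|\ww\|_{L^q(G)} .
\]
\end{proposition}

By duality, the first bound gives Ne\v{c}as' inequality: for $\pi\in L^1(G)$,
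\begin{equation}\label{necas}
\|\pi-\langle\pi\rangle_G\|_{L^{q'}(G)}\le
C\sup\Big\{\int_G\pi\dive\bphi\ :\ \bphi\in C_c^\infty(G;\R^3),\
\|\nabla\bphi\|_{L^q(G)}\le1\Big\}.
\end{equation}
Both sides scale in the same way, so the constant is unchanged when $G$ is
translated or dilated.

\subsection{Regular solutions for small forces}

The next statement is needed only for Theorem \ref{thm2}. Such results, and
their proof by a fixed point argument, are well known; see \cite{CG,Arada}.

\begin{proposition}\label{strong}
Let $\bS$ be given by \eqref{model} with $\mu_0,\delta>0$. If $\|\ff\|_\infty$
is small enough, then \eqref{limit} has a solution $(\UU,P)$ with $\UU=0$ on
$\partial\Omega$, $\int P=0$ and
$\|\UU\|_{1,\infty}+\|P\|_\infty\le C\|\ff\|_\infty$. The threshold and $C$
depend only on $\mu_0,r,\delta,\Omega$.
\end{proposition}

\begin{proof}
Let $Y$ be the space of solenoidal fields in
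$W^{2,4}(\Omega)\cap W^{1,4}_0(\Omega)$. By the linear Stokes theory
\cite[Theorem IV.6.1]{Galdi}, for each $\hh\in L^4(\Omega;\R^3)$ the equation
$-\mu(0)\dive D\UU+\nabla P=\hh$ has a unique solution
$(\UU,P)\in Y\times W^{1,4}(\Omega)$ with $\int P=0$, and
$\|\UU\|_{2,4}+\|P\|_{1,4}\le C_0\|\hh\|_4$. Write $\UU=\mathcal L\hh$.

Since $\mu$ is smooth on $[0,\infty)$, the derivative
\begin{equation}\label{dS}
\bS'(\bxi)=\mu(|\bxi|)\,\mathrm{Id}+\mu'(|\bxi|)\frac{\bxi\otimes\bxi}{|\bxi|}
\end{equation}
is locally Lipschitz. Thus $N(\bxi)=\bS(\bxi)-\mu(0)\bxi$ has a locally
Lipschitz derivative with $N'(0)=0$. Put
$\mathcal N(\VV)=\dive N(D\VV)-(\VV\cdot\nabla)\VV$. The chain rule and the
embedding $W^{1,4}\subset L^\infty$ give
\[
\|\mathcal N(\VV)-\mathcal N(\WW)\|_4\le C_1R\,\|\VV-\WW\|_{2,4}
\qquad\text{if }\|\VV\|_{2,4},\|\WW\|_{2,4}\le R\le1 .
\]
Take $R=2C_0\|\ff\|_4$. If $R\le1$ and $2C_0C_1R\le1$, then
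$\VV\mapsto\mathcal L(\ff+\mathcal N(\VV))$ is a contraction of the closed ball
of radius $R$ in $Y$. Its fixed point and the associated pressure solve
\eqref{limit}, and the bound follows from $W^{1,4}\subset L^\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Fix $\eta\in C_c^\infty(B(0,\delta_1))$ with $0\le\eta\le1$ and $\eta=1$ near
$T$. We use the usual cut-off
\[
g_\e=1-\sum_{k\in K_\e}\eta_k,\qquad
\eta_k(x)=\eta\Big(\frac{x-x_{\e,k}}{\e^\alpha}\Big).
\]
It vanishes near the holes. The $\eta_k$ have disjoint supports and there are
at most $C\e^{-3}$ of them, so
\begin{equation}\label{g}
\|1-g_\e\|_q\le C\e^{\frac{3(\alpha-1)}q},\qquad
\|\nabla g_\e\|_q\le C\e^{\frac{3(\alpha-1)}q-\alpha}\qquad(1\le q<\infty).
\end{equation}

\subsection{Uniform estimates}

\begin{lemma}\label{lem-p}
Let $\pi\in L^1(\Omega_\e)$ and $\bF\in L^{s'}(\Omega_\e;\R^{3\times3})$
satisfy $\nabla\pi=\dive\bF$ in $\mathcal D'(\Omega_\e)$. Then
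$\|\pi-\langle\pi\rangle_{\Omega_\e}\|_{L^{s'}(\Omega_\e)}
\le C\|\bF\|_{L^{s'}(\Omega_\e)}$.
\end{lemma}

\begin{proof}
The sets $A_k=B(x_{\e,k},\delta_1\e^\alpha)\setminus T_{\e,k}$ are disjoint
rescaled copies of one Lipschitz domain. Let $\pi_0$ equal
$\pi-\langle\pi\rangle_{A_k}$ on each $A_k$ and $0$ elsewhere. Inequality
\eqref{necas} on the $A_k$ gives $\|\pi_0\|_{s'}\le C\|\bF\|_{s'}$. Now fill
the holes by setting $\hat\pi=g_\e\pi+\sum_k\langle\pi\rangle_{A_k}\eta_k$. By
the product rule,
\begin{equation}\label{fill}
\nabla\hat\pi=\dive(g_\e\bF)+(\pi_0\bI-\bF)\nabla g_\e
\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
Let $\bphi\in C_c^\infty(\Omega;\R^3)$. On each cube $Q=\e Q_k$, $k\in K_\e$,
the H\"older and Sobolev--Poincar\'e inequalities give
\begin{align*}
\|\bphi\otimes\nabla\eta_k\|_{L^s(Q)}
&\le\|\nabla\eta_k\|_3\,\|\bphi-\langle\bphi\rangle_Q\|_{L^{s^*}(Q)}
+\|\nabla\eta_k\|_s\,|\langle\bphi\rangle_Q|\\
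&\le C\|\nabla\bphi\|_{L^s(Q)}+C\e^\sigma\|\bphi\|_{L^s(Q)} .
\end{align*}
Summing the $s$-th powers and using Poincar\'e's inequality, we get
$\|\bphi\otimes\nabla g_\e\|_s\le C\|\nabla\bphi\|_s$. Hence \eqref{fill}, and
\eqref{necas} on $\Omega$, yield $\|\hat\pi-c\|_{s'}\le C\|\bF\|_{s'}$ with
$c=\langle\hat\pi\rangle_\Omega$. Since $\pi=\hat\pi+(1-g_\e)\pi_0$ in
$\Omega_\e$, the same bound holds for $\|\pi-c\|_{L^{s'}(\Omega_\e)}$.
Replacing $c$ by $\langle\pi\rangle_{\Omega_\e}$ at most doubles this norm.
\end{proof}

Write $\bS_\e=\bS(D\uu_\e)$. By \eqref{struct},
$|\bxi|^r\le C(1+\bS(\bxi):\bxi)$ and $|\bS(\bxi)|\le C(1+|\bxi|^{r-1})$. So
\eqref{energy} and Korn's inequality in $W_0^{1,r}(\Omega)$ give
$\|\uu_\e\|_{1,r}^r\le C(1+\|\ff\|_\infty\|\uu_\e\|_{1,r})$, and therefore
\begin{equation}\label{bounds}
\|\uu_\e\|_{1,r}+\|\bS_\e\|_{r'}+\|\uu_\e\otimes\uu_\e\|_{r^*/2}\le C .
\end{equation}
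Integrating the zero extension of $\ff$ in $x_1$, we can write
$\ff=\dive\bF_0$ with $\bF_0$ bounded. Lemma \ref{lem-p} with
$\bF=\bS_\e-\uu_\e\otimes\uu_\e+\bF_0$ then shows that $\|p_\e\|_{s'}\le C$.
Thus, along a subsequence,
\[
\uu_\e\rightharpoonup\uu\ \text{ in }W^{1,r}_0(\Omega),\qquad
\bS_\e\rightharpoonup\overline\bS\ \text{ in }L^{r'}(\Omega;\Ms),\qquad
p_\e\rightharpoonup p\ \text{ in }L^{s'}(\Omega),
\]
and $\dive\uu=0$. Since $r>\frac32$, we have $r'<r^*$, so $\uu_\e\to\uu$ in
$L^{r'}(\Omega)$. We may also assume that $\uu_\e\to\uu$ and $g_\e\to1$ almost
everywhere.

\subsection{Momentum equations in the homogeneous domain}

Let $\bphi\in C_c^\infty(\Omega;\R^3)$. Insert $g_\e\bphi$ in \eqref{weak} and
integrate the convective term by parts, which is allowed because
$\uu_\e\in W^{1,r}\cap L^{r'}$. This gives
\begin{equation}\label{cut}
\int g_\e(\bS_\e-p_\e\bI):\nabla\bphi=\int\hh_\e\cdot\bphi,\qquad
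\hh_\e=g_\e\big(\ff-(\uu_\e\cdot\nabla)\uu_\e\big)-(\bS_\e-p_\e\bI)\nabla g_\e .
\end{equation}
Fix $q\in(s,3-\frac3\alpha)$ and define $m\in(1,\infty)$ by
$\frac1{m'}=\frac1{s'}+\frac1q$. By \eqref{g}, $\nabla g_\e\to0$ in $L^q$, so
the last term of $\hh_\e$ tends to $0$ in $L^{m'}$. The term
$(\uu_\e\cdot\nabla)\uu_\e$ is bounded in $L^{m'}$, because
$\frac1{r^*}+\frac1r=\frac2{r^*}+\frac13\le\frac1{m'}$. Hence
\begin{equation}\label{h}
\|\hh_\e\|_{m'}\le C .
\end{equation}
Since $g_\e\uu_\e\to\uu$ in $L^{r'}$ and $g_\e\nabla\bphi\to\nabla\bphi$ in
$L^s$, we can pass to the limit in \eqref{cut}:
\[
-\dive\overline\bS+(\uu\cdot\nabla)\uu+\nabla p=\ff
\qquad\text{in }\mathcal D'(\Omega).
\]
It remains to prove that $\overline\bS=\bS(D\uu)$.

\subsection{Convergence of the stress tensor}

\emph{Step 1: removing the pressure.}
For every $\ww\in W^{1,r}_0(\Omega;\R^3)\cap L^\infty$,
\begin{equation}\label{key}
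\Big|\int g_\e\bS_\e:\nabla\ww\Big|\le C\big(\|\dive\ww\|_r+\|\ww\|_m\big).
\end{equation}
Indeed, let $\mathcal B$ be the Bogovskii operator of $\Omega$. For
$\ww\in C_c^\infty(\Omega;\R^3)$, the solenoidal test function
$\bphi=\ww-\mathcal B\dive\ww$ in \eqref{cut} gives
\[
\int g_\e\bS_\e:\nabla\ww
=\int g_\e\bS_\e:\nabla\mathcal B\dive\ww
+\int\hh_\e\cdot(\ww-\mathcal B\dive\ww),
\]
and \eqref{key} follows from \eqref{bounds}, \eqref{h} and Proposition
\ref{bog}. A general $\ww$ is the $W^{1,r}$ limit of a uniformly bounded
sequence in $C_c^\infty(\Omega;\R^3)$, and such a sequence also converges in
$L^m$.

\medskip
\emph{Step 2: the test function.}
Fix $\theta\in(0,1)$ and let $\psi(z)=(1-|z|^\theta)_+^2$ for $z\in\R^3$. Then
$0\le\psi\le1$, $\psi$ is continuous with $\psi(0)=1$, and
\[
|z|\,|\nabla\psi(z)|=2\theta\,|z|^\theta(1-|z|^\theta)_+\le\theta
\qquad(z\ne0).
\]
The middle expression tends to $0$ as $z\to0$, so $z\mapsto\psi(z)z$ is a
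compactly supported $C^1$ map. Put
\[
\vv_\e=\uu_\e-\uu,\qquad \ww_\e=\psi(\vv_\e)\vv_\e .
\]
By the chain rule, $\ww_\e\in W^{1,r}_0(\Omega;\R^3)$ and
\begin{equation}\label{chain}
|\nabla\ww_\e-\psi(\vv_\e)\nabla\vv_\e|\le\theta|\nabla\vv_\e|
\qquad\text{a.e. in }\Omega .
\end{equation}
Taking the trace and using $\dive\vv_\e=0$, we get
$\|\dive\ww_\e\|_r\le C\theta$. Also $|\ww_\e|\le\min\{1,|\vv_\e|\}$, so
$\|\ww_\e\|_m\to0$ by dominated convergence. Now \eqref{key} and \eqref{chain}
give
\begin{equation}\label{small}
\limsup_{\e\to0}\Big|\int\rho_\e\,\bS_\e:D\vv_\e\Big|\le C\theta,
\qquad\text{where }\rho_\e=g_\e\psi(\vv_\e),
\end{equation}
with $C$ independent of $\theta$. Note that $0\le\rho_\e\le1$ and that
$\rho_\e\to1$ a.e.\ as $\e\to0$.

\medskip
\emph{Step 3: Minty's argument.}
For $\bxi\in L^r(\Omega;\Ms)$, monotonicity gives
\begin{align*}
0&\le\int\rho_\e(\bS_\e-\bS(\bxi)):(D\uu_\e-\bxi)\\
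&=\int\rho_\e\,\bS_\e:D\vv_\e+\int\bS_\e:\rho_\e(D\uu-\bxi)
-\int\rho_\e\bS(\bxi):(D\uu_\e-\bxi).
\end{align*}
By dominated convergence, $\rho_\e(D\uu-\bxi)\to D\uu-\bxi$ in $L^r$ and
$\rho_\e\bS(\bxi)\to\bS(\bxi)$ in $L^{r'}$. Letting $\e\to0$, using
\eqref{small}, and then letting $\theta\to0$, we obtain
\[
\int(\overline\bS-\bS(\bxi)):(D\uu-\bxi)\ge0 .
\]
Take $\bxi=D\uu-t\bze$ with $\bze\in L^r(\Omega;\Ms)$, divide by $t>0$ and let
$t\to0$. By the continuity and growth of $\bS$,
$\int(\overline\bS-\bS(D\uu)):\bze\ge0$. As $\bze$ is arbitrary,
$\overline\bS=\bS(D\uu)$. Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Let $\kappa\le1$ be below the threshold of Proposition \ref{strong}, and let
$(\UU,P)$ be the solution found there. We prove the estimates with $(\UU,P)$ in
place of $(\uu,p)$. They then force $(\uu,p)=(\UU,P)$, which also gives
$\uu\in W^{1,\infty}$. Set
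\begin{gather*}
\vv=\uu_\e-\UU,\qquad \pi=p_\e-P,\qquad
\bF=\bS_\e-\bS(D\UU)-(\uu_\e\otimes\uu_\e-\UU\otimes\UU),\\
X=\|\vv\|_{1,r},\qquad E=\int(\bS_\e-\bS(D\UU)):D\vv .
\end{gather*}
Subtracting the two momentum equations gives $\nabla\pi=\dive\bF$ in
$\mathcal D'(\Omega_\e)$. The norms $\|\uu_\e\|_{1,r}$ and $\|\UU\|_{1,r}$ are
bounded in terms of $\mu_0,r,\delta,\Omega$. Hence
$\|\uu_\e\otimes\uu_\e-\UU\otimes\UU\|_{r^*/2}\le CX\le CX^\beta$, and Lemma
\ref{lem-S} yields
\begin{equation}\label{EF}
X^\gamma+\|\vv\|_{1,\min\{2,r\}}^2\le CE,\qquad\|\bF\|_{s'}\le CX^\beta .
\end{equation}
In particular, by Sobolev's inequality, $\|\vv\|_2^2\le C_2E$ with
$C_2=C_2(\mu_0,r,\delta,\Omega)$.

\subsection{Convergence rates for velocity}

Test the equation for $\UU$ with $\uu_\e$ and subtract it from \eqref{energy}:
\begin{equation}\label{t1}
\int(\bS_\e-\bS(D\UU)):\nabla\uu_\e\le-\int\UU\otimes\UU:\nabla\uu_\e .
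\end{equation}
Next, test $\nabla\pi=\dive\bF$ with $g_\e\UU\in W^{1,s}_0(\Omega_\e;\R^3)$.
Since $\dive\UU=0$, this gives
\begin{equation}\label{t2}
\int(\bS_\e-\bS(D\UU)):\nabla\UU
=\int(\uu_\e\otimes\uu_\e-\UU\otimes\UU):\nabla\UU+J,
\end{equation}
where $J=\int(\bF-\pi\bI):\nabla((1-g_\e)\UU)$. By \eqref{g} and \eqref{EF},
$|J|\le C\e^\sigma(X^\beta+\|\pi\|_{s'})$.

Subtract \eqref{t2} from \eqref{t1}. The form
$b(\mathbf a,\mathbf c,\mathbf d)=\int(\mathbf a\cdot\nabla)\mathbf c\cdot\mathbf d$
is antisymmetric in $\mathbf c,\mathbf d$ for solenoidal $\mathbf a$, so the
convective terms add up to
\[
-b(\UU,\uu_\e,\UU)-b(\uu_\e,\UU,\uu_\e)+b(\UU,\UU,\UU)
=-b(\vv,\UU,\uu_\e)=-b(\vv,\UU,\vv).
\]
Therefore
$E\le\|\nabla\UU\|_\infty\|\vv\|_2^2+|J|\le C_2\|\nabla\UU\|_\infty E+|J|$.
Choose $\kappa=\kappa(\mu_0,r,\delta,\Omega)$ so small that
$C_2\|\nabla\UU\|_\infty\le\frac12$. Then
\begin{equation}\label{vel}
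X^\gamma\le CE\le C\e^\sigma\big(X^\beta+\|\pi\|_{s'}\big).
\end{equation}
The bracket is bounded, so this already gives the rate $\e^{\sigma/\gamma}$ of
\cite{LQZ}. The pressure estimate improves it.

\subsection{Convergence rates for pressure}

The holes have total volume at most $C\e^{3(\alpha-1)}$, and $\pi=-P$ is
bounded on them. As $\int\pi=0$, it follows that
\[
\|\pi\|_{L^{s'}(\Omega\setminus\Omega_\e)}+|\langle\pi\rangle_{\Omega_\e}|
\le C\e^{3(\alpha-1)/s'}\le C\e^\sigma .
\]
The last step holds because $s\ge\frac95$ gives
$3(\alpha-1)(\frac1s-\frac1{s'})\le\frac{\alpha-1}3<\alpha$. Lemma \ref{lem-p}
and \eqref{EF} now show that
\begin{equation}\label{pre}
\|\pi\|_{s'}\le C(X^\beta+\e^\sigma).
\end{equation}
Let $\lambda=\e^{\sigma/(\gamma-\beta)}$. Since $\beta\le1\le\gamma-\beta$, we
have $\e^\sigma=\lambda^{\gamma-\beta}\le\lambda^\beta$. Inserting \eqref{pre}
in \eqref{vel} gives $(X/\lambda)^\gamma\le C\big((X/\lambda)^\beta+1\big)$, so
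$X\le C\lambda$. Then \eqref{pre} gives $\|\pi\|_{s'}\le C\lambda^\beta$, which
proves \eqref{rate}. Finally, \eqref{vel} gives $E\le C\lambda^\gamma$, so for
$r\ge2$ we get $\|\vv\|_{1,2}^2\le C\lambda^r$ from \eqref{EF}. Theorem
\ref{thm2} is proved. \qed

\appendix
\section{Additional properties of the stress tensor}\label{app}

The following standard inequalities are used only in Section \ref{sec4}.

\begin{lemma}\label{lem-S}
Let $\bS$ be given by \eqref{model} with $\mu_0,\delta>0$, and let
$\VV,\WW\in W^{1,r}_0(\Omega;\R^3)$ have norm at most $M$. Then, with
$C=C(\mu_0,r,\delta,\Omega,M)$,
\begin{gather*}
\|\bS(D\VV)-\bS(D\WW)\|_{r'}\le C\|\VV-\WW\|_{1,r}^\beta,\\
\|\VV-\WW\|_{1,r}^\gamma+\|\VV-\WW\|_{1,\min\{2,r\}}^2
\le C\int(\bS(D\VV)-\bS(D\WW)):D(\VV-\WW).
\end{gather*}
\end{lemma}

\begin{proof}
The quotient $t\mu'(t)/\mu(t)$ lies between $0$ and $r-2>-1$. So by \eqref{dS},
$\bS'(\bxi)$ is symmetric with eigenvalues comparable to $(1+|\bxi|)^{r-2}$.
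For $\bxi\ne\bze$ put $\omega=1+|\bxi|+|\bze|$ and
$t_0=|\bze|/(|\bxi|+|\bze|)$. The triangle inequality gives
\[
|t-t_0|\,\omega\le1+|t\bxi+(1-t)\bze|\le\omega\qquad(0\le t\le1),
\]
and $\int_0^1|t-t_0|^{r-2}\,dt$ lies between two positive constants depending
only on $r$. Integrating $\bS'$ along the segment from $\bze$ to $\bxi$, we find
\[
|\bS(\bxi)-\bS(\bze)|\le C\omega^{r-2}|\bxi-\bze|,\qquad
\omega^{r-2}|\bxi-\bze|^2\le C(\bS(\bxi)-\bS(\bze)):(\bxi-\bze).
\]
Now take $\bxi=D\VV$, $\bze=D\WW$ and $a=|\bxi-\bze|$. Then
$\omega\ge\max\{1,a\}$ and $\|\omega\|_r\le C$. With H\"older's inequality,
\begin{align*}
r\ge2:&\qquad \|\omega^{r-2}a\|_{r'}\le\|\omega\|_r^{r-2}\|a\|_r,
&& a^2+a^r\le2\omega^{r-2}a^2;\\
r<2:&\qquad \omega^{r-2}a\le a^{r-1},
&& \|a\|_r^2\le\|\omega\|_r^{2-r}\int\omega^{r-2}a^2 .
\end{align*}
Korn's inequality completes the proof.
\end{proof}

\end{document}
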